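\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Def}[equation]{Definition}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\iso}{\operatorname{Iso}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Solvable covers with polylogarithmic diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a closed Riemannian manifold has a finite solvable fundamental group of order $m$, then passing to the universal cover multiplies its diameter by at most $C(\log m)^{12}$. No assumption is made on curvature or dimension. For solvable groups this answers a question of Petrunin, up to the value of the exponent. For general finite groups we obtain a bound in terms of the simple composition factors. We also make Zamora's theorem on torus covers effective.
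\end{abstract}

\maketitle

\section{Introduction}

An $m$-sheeted cover of a closed manifold can have diameter of order $m$ times that of the base, as the circle shows. Simply-connected covers are much smaller. Petrunin \cite{Pe} asked how large the ratio $\diam(\tilde M)/\diam(M)$ can be when $\tilde M$ is the universal cover and $|\pi_1(M)|=m$. In the known examples it is at most a power of $\log m$. The best upper bound we know of is $o(m^\varepsilon)$ for every $\varepsilon>0$, due to Benjamini, Finucane and Tessera \cite{BFT}. Our main result closes this gap for solvable groups. Throughout, $C$ denotes a universal constant that may change from line to line.

\begin{Thm}\label{thm:solvable}
Let $M$ be a closed Riemannian manifold whose fundamental group is solvable of finite order $m\geq2$. Then
\[ \diam(\tilde M)\leq C(\log m)^{12}\diam(M). \]
\end{Thm}

A power of $\log m$ is needed already for cyclic groups (Example \ref{ex:binary}).

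Call a finite group \emph{semisimple} if it is a direct product of non-abelian simple groups. The \emph{non-solvable length} $\lambda(G)$ is the least number of semisimple factors in a normal series of $G$ whose factors are all solvable or semisimple. Let $\theta(G)$ be the largest diameter of a connected Cayley graph of a non-abelian composition factor of $G$, with $\theta(G)=1$ if $G$ is solvable.

\begin{Thm}\label{thm:general}
Let $M$ be a closed Riemannian manifold whose fundamental group $G$ has finite order $m\geq2$. Then
\[ \diam(\tilde M)\leq\big(C\,\theta(G)^2(\log m)^{15}\big)^{\lambda(G)+1}\diam(M). \]
\end{Thm}

One always has $\lambda(G)\leq1+\log_2\log_2m$ (Remark \ref{rem:length}). Babai's conjecture \cite{BS} predicts $\theta(G)\leq C(\log m)^C$. It would therefore give a ratio of at most $\exp(O((\log\log m)^2))$ for every finite group. If the composition factors of Lie type have bounded rank, then \cite{BGT,HS,PS} give the unconditional bound $\exp((\log\log m)^{O(1)})$.

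\subsection{Torus covers}
Our starting point is Zamora's paper \cite{Z}, which completes the proof of the torus stability theorem of Bru\`e, Naber and Semola \cite{BNS}. Zamora considers a co-compact action of $\Z^n$ on a simply-connected space, and finds a finite-index subgroup with large displacement and a quotient of controlled diameter. The control comes from a compactness argument, so it is not effective and it requires a pre-compact class of spaces. He conjectures that this last requirement is unnecessary. We obtain explicit bounds for an arbitrary space.

\begin{Thm}\label{thm:torus}
Let $(X,p)$ be a pointed simply-connected proper geodesic space, and let $G\leq\iso(X)$ be discrete with $G\cong\Z^n$ and $\diam(X/G)\leq D$. Assume that the open ball of radius $8D$ about $p$ is covered by $N\geq2$ open balls of radius $2D$, and put
\[ \omega:=\liminf_{r\to\infty}r^{-n}\,\#\{g\in G\mid d(gp,p)<r\}. \]
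Then there is a finite-index subgroup $\Gamma\leq G$ with $d(gp,p)\geq D$ for all $g\in\Gamma\setminus\{e\}$ and
\[ \diam(X/\Gamma)\leq CD\min\big\{(N\log N)^2,\ \log^3(2+n!\,\omega D^n)\big\}. \]
\end{Thm}

The first bound recovers the main theorem of \cite{Z} with the diameter bound $e^{Cn(D+1)}$ (Remark \ref{rem:ricci}). The second is Zamora's conjecture up to a polylogarithmic factor. We do not prove the conjecture itself.

\subsection{Proof strategy}
Theorem \ref{thm:solvable} is the case $\Gamma=\{e\}$ of the following statement.

\begin{Thm}\label{thm:metric}
Let $(X,p)$ be a pointed simply-connected proper geodesic space, and $G\leq\iso(X)$ a discrete group with $\diam(X/G)\leq D$. Let $\Gamma$ be the normal closure of a set of elements that move $p$ by less than $4D$. If $G/\Gamma$ is solvable of finite order $m\geq2$, then
\[ \diam(X/\Gamma)\leq C(\log m)^{12}D. \]
\end{Thm}

Simple-connectedness is used only to produce a \emph{defining set}, that is, a generating set $S$ for which the relations $ab=c$ with $a,b,c\in S$ present the group. The main technical result is algebraic. We write $G^{(i)}$ for the terms of the derived series, and $G^{(\infty)}$ for its last term.

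\begin{Thm}\label{thm:technical}
Let $d\geq1$ be an integer, $G$ a group of order at most $2^d$, and $S\subset G$ a defining set. Then every coset of $G^{(\infty)}$ contains a word in $S$ of length at most $10^8d^{12}$.
\end{Thm}

The abelian case is short. Applying it to one layer $G^{(i)}/G^{(i+1)}$ after another loses a power of $d$ at each layer, and there can be about $\log d$ layers. The difficulty is to lose only a constant factor per layer.

\subsection{Outline and contents}
If a layer $G^{(i)}/G^{(i+1)}$ has large diameter, then $G^{(i)}$ has a non-trivial character $\chi$ that is small on all short words. Such a character lifts to a real-valued local homomorphism. A dimension count shows that, at a suitable scale, these local homomorphisms form a genuine representation of $G$.

If $\chi$ were not invariant under $G^{(i-1)}$, we could use this representation to build an affine action of $G$ containing a non-zero translation. This is impossible because $G$ is finite. So $\chi$ is invariant, and composing it with a commutator gives a small character of $G^{(i-1)}$. This step costs only a constant factor in the scale. Repeating it, we reach a small non-trivial character of $G$, which a defining set rules out.

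Section \ref{sec:related} discusses earlier work and open problems, and Section \ref{sec:prelim} collects standard tools. The representation and the affine action are built in Section \ref{sec:affine}. Theorems \ref{thm:solvable}, \ref{thm:general}, \ref{thm:metric} and \ref{thm:technical} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:torus} in Section \ref{sec:torus}.

\section{Related results and problems}\label{sec:related}

Under a lower Ricci curvature bound and an upper diameter bound, Kapovitch and Wilking \cite{KW} bound the diameter of a compact universal cover independently of $m$. Without such hypotheses some growth in $m$ is unavoidable.

\begin{Exa}\label{ex:binary}
Present $\Z$ with generators $s_j=2^j$ for $0\leq j\leq k$ and relations $s_j+s_j=s_{j+1}$. Let $X$ be the Cayley complex, made of unit equilateral triangles. It is simply-connected, $\diam(X/\Z)\leq2$, and $\Gamma=2^k\Z$ is generated by an element that moves a vertex by at most $1$.

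Adding $\pm2^j$ to a residue modulo $2^k$ flips one block of consecutive binary digits. It therefore changes the number of alternations of digits by at most $2$. Hence the residue with digits $0101\cdots$ has word length at least $(k-1)/2$. Distances between vertices in $X$ are comparable to word distances, so $\diam(X/\Gamma)\geq k/C$ for large $k$, while $|\Z/\Gamma|=2^k$. Adding the relation $s_k=0$ gives the same growth for the universal cover of a complex with cyclic fundamental group.
\end{Exa}

The Coxeter presentations of the symmetric groups give ratios of order $(\log m/\log\log m)^2$; we recall this example from Kuperberg's answer to \cite{Pe}. We have not tried to optimize the exponent $12$. It remains open whether Theorem \ref{thm:solvable} holds for all finite groups with some exponent.

The bound of \cite{BFT} and the related results of Breuillard and Tointon \cite{BT} rest on the structure theory of approximate groups, and concern diameters that are a power of $m$. Closer to our range is recent work of Eberhard, Maini, Sabatini and Tracey \cite{EMST}. As we recall it, they bound the diameter of a solvable group by its exponent times a power of $\log m$, for any generating set. Theorem \ref{thm:technical} removes the exponent, which can be as large as $m$, when the generating set is defining.

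Several ingredients are borrowed. The use of short generators for the derived series (Lemma \ref{lem:short}), together with a logarithmic bound on derived length, appears in \cite{EMST} and in Wilson's work on growth \cite{W}. The principle that local data extend because of simple-connectedness is the monodromy argument of \cite{Z}, which we apply to linear and affine actions. Step 1 in the proof of Theorem \ref{thm:affine} is a local form of the usual proof that an abelian group has no cohomology in a representation without fixed vectors.

Finally, \cite{Z} also deduces from a theorem of Cerocchi and Sambusetti \cite{CS} a bound in terms of $\omega$ that does not need simple-connectedness. Theorem \ref{thm:torus} shows that for simply-connected spaces the dependence on $\omega$ is polylogarithmic.

\section{Preliminaries}\label{sec:prelim}

\subsection{Group theory}
Generating sets are symmetric and contain the identity. Given such a set $S\subset G$, we write $|g|$ for word length. For a subgroup $H\leq G$ and an integer $r\geq1$ we put
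\[ H_r:=\{h\in H\mid |h|\leq r\}. \]
Lengths are always measured in $G$. With the convention $[a,b]=aba^{-1}b^{-1}$ one has
\begin{equation}\label{eq:comm}
[b,kl]=[b,k]\cdot k[b,l]k^{-1}.
\end{equation}

\begin{Def}
A map $f$ from $H_r$ to a group is a \emph{local homomorphism} if $f(ab)=f(a)f(b)$ whenever $a,b,ab\in H_r$. When the target is a vector space we call $f$ \emph{additive}. The set $S$ is \emph{defining} if every local homomorphism on $G_1=S$ extends to a homomorphism on $G$.
\end{Def}

This is equivalent to the definition by a presentation given in the introduction.

\begin{Lem}\label{lem:extend}
If $S$ is defining, every local homomorphism on $G_r$ extends to a homomorphism on $G$.
\end{Lem}

\begin{proof}
Extend its restriction to $S$. The two maps agree on $G_r$ by induction on word length.
\end{proof}

\begin{Lem}\label{lem:short}
If $|G|\leq2^d$, then $G^{(i)}$ is generated by elements of length at most $L_i:=2\cdot4^id$.
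\end{Lem}

\begin{proof}
We prove the bound $L_i-d$ by induction, the case $i=0$ being clear. Let $Y$ be the set of commutators of pairs of such generators of $G^{(i)}$. Its normal closure is $G^{(i+1)}$.

Let $N_j$ be generated by the sets $gYg^{-1}$ with $|g|\leq j$. A strict inclusion of subgroups at least doubles the order, so $N_j=N_{j+1}$ for some $j\leq d$. This subgroup is normalized by $S$, hence equals $G^{(i+1)}$. Its generators have length at most $4(L_i-d)+2d\leq L_{i+1}-d$.
\end{proof}

\begin{Thm}[Glasby \cite{Gl}]\label{thm:glasby}
A non-trivial finite solvable group with $k$ composition factors has derived length at most $3\log_2k+9$.
\end{Thm}

A \emph{character} of a group is a homomorphism to $\R/\Z$, and $\|t\|$ denotes the distance from $t\in\R/\Z$ to $0$.

\begin{Lem}\label{lem:abelian}
Let $A$ be an abelian group of order at most $2^d$, and $\Sigma\subset A$ a symmetric set containing $0$. Assume that for each non-trivial character $\chi$ there is $\sigma\in\Sigma$ with $\|\chi(\sigma)\|\geq1/3$. Then every element of $A$ is a sum of at most $d^3$ elements of $\Sigma$.
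\end{Lem}

\begin{proof}
Choose $\Lambda\subset\Sigma$ maximal among the subsets whose subset sums are all distinct. Then $|\Lambda|\leq d$. By maximality, every element of $\Sigma$ is a combination of $\Lambda$ with coefficients in $\{-1,0,1\}$. Thus for $\chi\neq0$ we have $\sum_{a\in\Lambda}\|\chi(a)\|\geq1/3$, and so $\sum_{a\in\Lambda}\|\chi(a)\|^2\geq1/(9d)$.

Let $\nu$ be the law of $\sum_{a\in\Lambda}(\epsilon_a-\epsilon'_a)a$, where the $\epsilon_a,\epsilon'_a$ are independent and uniform in $\{0,1\}$. For $\chi\neq0$,
\[ 0\leq\hat\nu(\chi)=\prod_{a\in\Lambda}\cos^2(\pi\|\chi(a)\|)\leq\exp\Big(-\pi^2\sum_{a\in\Lambda}\|\chi(a)\|^2\Big)\leq e^{-1/d}. \]
By Fourier inversion, the $d^2$-fold convolution of $\nu$ is everywhere at least $(1-2^de^{-d})/|A|>0$. Each point in the support of $\nu$ is a sum of at most $d$ elements of $\Sigma$.
\end{proof}

The next lemma is essentially due to Babai and Seress \cite{BS}.

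\begin{Lem}\label{lem:semisimple}
Let $Q=T_1\times\dots\times T_k$ be a product of non-abelian finite simple groups, and $\theta=\theta(Q)$. Then every connected Cayley graph of $Q$ has diameter at most $22k^3\theta^2$.
\end{Lem}

\begin{proof}
Assume $k\geq2$ and fix $i$. For $j\neq i$, the kernel of $Q\to T_j$ is generated by Schreier generators of length at most $2\theta+1$. One of them, $y_j$, is non-trivial in $T_i$.

If $y,z\in Q$ are non-trivial in $T_i$, then so is $[y,gzg^{-1}]$ for some $g$ with $|g|\leq\theta$. This commutator is trivial in every factor where $y$ or $z$ is trivial. Combine the $y_j$ in pairs in this way, for at most $\lceil\log_2k\rceil$ rounds. Each round replaces a length bound $a$ by $4a+4\theta$. We obtain a non-trivial element of $T_i$ of length at most $20k^2\theta$.

The conjugates of this element have length at most $22k^2\theta$ and generate $T_i$. Hence all elements of $T_i$ have length at most $22k^2\theta^2$. Now sum over $i$.
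\end{proof}

\subsection{Actions on simply-connected spaces}
We use the following form of Macbeath's theorem \cite[Theorem I.8.10]{BH}.

\begin{Thm}[Macbeath]\label{thm:macbeath}
Let a group $G$ act by homeomorphisms on a simply-connected space $X$, and let $U\subset X$ be open and path-connected with $GU=X$. Then $\{g\in G\mid gU\cap U\neq\emptyset\}$ is a defining set of $G$.
\end{Thm}

\begin{Lem}\label{lem:geometry}
Let $(X,p)$ be a pointed simply-connected proper geodesic space, and $G\leq\iso(X)$ a discrete group with $\diam(X/G)\leq D$, where $D>0$. Put $S:=\{g\in G\mid d(gp,p)<4D\}$.
\begin{enumerate}
\item If $\Gamma$ is the normal closure of a subset of $S$, then the image of $S$ is a defining set of $G/\Gamma$.
\item If $N\leq G$ is normal and each of its cosets contains a word in $S$ of length at most $\delta$, then $\diam(X/N)\leq(4\delta+2)D$.
\end{enumerate}
\end{Lem}

\begin{proof}
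Theorem \ref{thm:macbeath}, applied to the open ball of radius $2D$ about $p$, shows that $S$ is defining in $G$. A local homomorphism on the image of $S$ pulls back to $S$ and then extends to $G$. The extension is trivial on $\Gamma\cap S$, so it factors through $G/\Gamma$. This proves (1).

For (2), note that every point of $X$ is within $D$ of the orbit $Gp$, and that $d(gp,hp)\leq4D|g^{-1}h|$.
\end{proof}

\section{Construction of affine actions}\label{sec:affine}

In this section $G$ is a group of order at most $2^d$ with a defining set $S$. We fix a normal subgroup $K\leq G$, put $H:=[K,K]$, and assume that $K_L$ generates $K$ and $H_L$ generates $H$, for an integer $L\geq1$. The goal is the following.

\begin{Thm}\label{thm:invariant}
Let $R:=50(d+2)^2L$. Every additive function $x:H_R\to\R$ satisfies
\[ x(bab^{-1})=x(a)\quad\text{for all }a\in H_L,\ b\in K_L. \]
\end{Thm}

The proof has two parts. We first organize the additive functions into a representation of $G$. We then use an affine action to rule out the part of this representation on which $K$ acts non-trivially.

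Put $c:=50L$, so that $R=(d+2)^2c$. For $r\leq r'$, let $E(r,r')$ be the vector space of restrictions to $H_r$ of additive functions $H_{r'}\to\R$.

\begin{Lem}\label{lem:dimension}
If $r'\geq(d+1)r$, then $\dim E(r,r')\leq d$.
\end{Lem}

\begin{proof}
Otherwise there are $a_1,\dots,a_{d+1}\in H_r$ and additive functions $x_1,\dots,x_{d+1}$ on $H_{r'}$ with $x_j(a_i)=\delta_{ij}$. For $\epsilon\in\{0,1\}^{d+1}$, the product $a_1^{\epsilon_1}\cdots a_{d+1}^{\epsilon_{d+1}}$ and its initial segments lie in $H_{r'}$, so $x_j$ takes the value $\epsilon_j$ on it. This gives $2^{d+1}$ distinct elements of $G$, a contradiction.
\end{proof}

\begin{Lem}\label{lem:scale}
There are integers $r,r'$ with $c\leq r$ and $r+2c\leq r'\leq R$ such that:
\begin{enumerate}
\item[(a)] every additive function on $H_{r'-c}$ agrees on $H_r$ with an additive function on $H_{r'}$;
\item[(b)] an additive function on $H_{r'-c}$ that vanishes on $H_r$ also vanishes on $H_{r+c}$.
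\end{enumerate}
\end{Lem}

\begin{proof}
For $0\leq j\leq d+1$ put $r_j:=(j+1)c$ and $r'_j:=R-jc$. Then $r'_j\geq(d+1)r_j$, so $\dim E(r_j,r'_j)\leq d$. There are an inclusion and a surjective restriction map
\[ E(r_j,r'_j)\hookrightarrow E(r_j,r'_{j+1})\twoheadleftarrow E(r_{j+1},r'_{j+1}). \]
Hence the $d+2$ numbers $\dim E(r_j,r'_j)$ are non-decreasing in $j$, and two consecutive ones are equal. For that $j$ both maps are bijective. This is (a) and (b) with $r=r_j$ and $r'=r'_j$.
\end{proof}

Fix such $r,r'$ and set $V:=E(r,r')$.

\begin{Lem}\label{lem:representation}
There is a linear action of $G$ on $V$, trivial on $H$, such that
\[ (gv)(a)=v(g^{-1}ag)\quad\text{whenever }|g|\leq c/2\text{ and }a,\ g^{-1}ag\in H_r. \]
\end{Lem}

\begin{proof}
Let $x$ be additive on $H_{r'}$ and let $|g|\leq c/2$. The function $x^g(a):=x(g^{-1}ag)$ is additive on $H_{r'-c}$, so by (a) its restriction to $H_r$ lies in $V$. This restriction depends only on $x|_{H_{r+c}}$, which by (b) depends only on $x|_{H_r}$. We thus get a linear map
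\[ T_g:V\to V,\qquad T_g(x|_{H_r}):=x^g|_{H_r}. \]

Suppose $g,h,gh\in G_{c/2}$. Choose $y$ additive on $H_{r'}$ with $y=x^h$ on $H_r$. By (b), $y=x^h$ on $H_{r+c}$. Hence for $a\in H_r$,
\[ y^g(a)=x^h(g^{-1}ag)=x^{gh}(a). \]
So $T_gT_h=T_{gh}$. As $T_e$ is the identity, $g\mapsto T_g$ is a local homomorphism $G_{c/2}\to\mathrm{GL}(V)$. It extends to $G$ by Lemma \ref{lem:extend}.

Finally, for $h\in H_L$ and $a\in H_r$, additivity on $H_{r'}$ gives $x(h^{-1}ah)=x(a)$. So the generators of $H$ act trivially.
\end{proof}

\begin{Thm}\label{thm:affine}
Let $W$ be a finite-dimensional real representation of $G$ on which $H$ acts trivially and $K$ fixes no non-zero vector. Let $\iota:H_{50L}\to W$ be additive, and assume
\begin{equation}\label{eq:equivariant}
\iota(gag^{-1})=g\,\iota(a)\quad\text{whenever }|g|\leq10L\text{ and }a,\ gag^{-1}\in H_{50L}.
\end{equation}
Then $\iota$ vanishes on $H_L$.
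\end{Thm}

\begin{proof}
Give $W$ a $G$-invariant inner product, and define
\[ \Delta w:=w-\avg_{b\in K_L}bw. \]
If $\Delta w=0$, strict convexity of the norm forces $bw=w$ for all $b\in K_L$, so $w=0$. Thus $\Delta$ is invertible. Since $K$ acts through the abelian group $K/H$, the operator $\Delta$ commutes with the action of $K$.

\medskip
\emph{Step 1: a local affine action of $K$.} For $k\in K_{10L}$ define
\[ \gamma(k):=-\Delta^{-1}\avg_{b\in K_L}\iota([b,k]). \]
Let $k,l,kl\in K_{10L}$ and $b\in K_L$. The three elements $[b,kl]$, $[b,k]$ and $k[b,l]k^{-1}$ in \eqref{eq:comm} lie in $H_{42L}$. By additivity and \eqref{eq:equivariant},
\[ \iota([b,kl])=\iota([b,k])+k\,\iota([b,l]). \]
Averaging over $b$ and applying $-\Delta^{-1}$ gives
\begin{equation}\label{eq:cocycle}
\gamma(kl)=\gamma(k)+k\,\gamma(l).
\end{equation}
For $a\in H_{10L}$ we have $\iota([b,a])=b\,\iota(a)-\iota(a)$, and therefore $\gamma(a)=\iota(a)$. Put
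\[ A_k(w):=kw+\gamma(k). \]
By \eqref{eq:cocycle}, $k\mapsto A_k$ is a local homomorphism from $K_{10L}$ to the affine group of $W$.

\medskip
\emph{Step 2: conjugation by $G$.} We claim that for each $g\in G_L$ there is an affine map $B_g$ with linear part $g$ such that
\begin{equation}\label{eq:conjugation}
B_g\,A_{g^{-1}kg}\,B_g^{-1}=A_k\quad\text{for all }k\in K_{3L}.
\end{equation}
We also claim that $B_g$ is determined by its linear part and the cases $k\in K_L$ of \eqref{eq:conjugation}.

For $k\in K_{8L}$ put $\delta(k):=g\,\gamma(g^{-1}kg)-\gamma(k)$. This function satisfies the identity \eqref{eq:cocycle} on $K_{8L}$. It vanishes on $H_{8L}$ by \eqref{eq:equivariant}. Let $b\in K_L$ and $k\in K_{3L}$. Then $bk=[b,k]\cdot kb$ with $[b,k]\in H_{8L}$, so $\delta(bk)=\delta(kb)$. Expanding both sides,
\[ (1-b)\,\delta(k)=(1-k)\,\delta(b). \]
Averaging over $b$ gives
\[ \delta(k)=(1-k)u,\qquad\text{where }u:=\Delta^{-1}\avg_{b\in K_L}\delta(b). \]
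Define $B_g(w):=gw-u$. Then
\[ B_gA_{g^{-1}kg}B_g^{-1}(w)=kw+g\,\gamma(g^{-1}kg)-(1-k)u=kw+\gamma(k), \]
which is \eqref{eq:conjugation}.

Two affine maps with linear part $g$ that satisfy \eqref{eq:conjugation} for $k\in K_L$ differ by a translation commuting with these $A_k$. Its translation vector is fixed by $K$, hence is zero. This proves the claims.

\medskip
\emph{Step 3: an affine action of $G$.} Suppose $g,h,gh\in G_L$, and let $k\in K_L$. Since $g^{-1}kg\in K_{3L}$, two applications of \eqref{eq:conjugation} give
\[ B_gB_h\,A_{(gh)^{-1}k(gh)}\,(B_gB_h)^{-1}=B_g\,A_{g^{-1}kg}\,B_g^{-1}=A_k. \]
By uniqueness, $B_gB_h=B_{gh}$. By Lemma \ref{lem:extend}, $g\mapsto B_g$ extends to a homomorphism on $G$. In particular every $B_g$ has finite order.

Now let $a\in H_L$. For $k\in K_L$ we have $A_aA_{a^{-1}ka}=A_{ka}=A_kA_a$, so $B_a=A_a$ by uniqueness. But $A_a$ is the translation by $\iota(a)$. A translation of finite order is trivial, so $\iota(a)=0$.
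\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariant}]
For $a\in H_c\subset H_r$, let $\mathrm{ev}(a)\in V^*$ be evaluation at $a$. The map $\mathrm{ev}$ is additive. By Lemma \ref{lem:representation} it satisfies \eqref{eq:equivariant} for the dual action.

Since $K$ is normal and $G$ is finite, there is a $G$-invariant splitting $V^*=(V^*)^K\oplus W$, where $(V^*)^K$ is the space of $K$-fixed vectors. Theorem \ref{thm:affine} applies to the $W$-component of $\mathrm{ev}$. It shows that $\mathrm{ev}(a)$ is fixed by $K$ for each $a\in H_L$. Hence for $b\in K_L$,
\[ \mathrm{ev}(bab^{-1})=b\,\mathrm{ev}(a)=\mathrm{ev}(a). \]
Evaluate this identity at $x|_{H_r}$, which lies in $V$ because $r'\leq R$.
\end{proof}

\section{Proof of the diameter theorems}\label{sec:proofs}

Let $G$, $S$ and $d$ be as in Theorem \ref{thm:technical}. A character $\chi$ of a subgroup $H\leq G$ is \emph{$r$-small} if $\|\chi(a)\|<1/3$ for all $a\in H_r$. In that case, let $x(a)\in(-1/3,1/3)$ be the lift of $\chi(a)$. For $a,b,ab\in H_r$, the number $x(a)+x(b)-x(ab)$ is an integer of absolute value less than $1$. So $x$ is additive on $H_r$.

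With $L_i=2\cdot4^id$ as in Lemma \ref{lem:short}, put $R_i:=50(d+2)^2L_i$.

\begin{Pro}\label{pro:small}
Every $1$-small character of $G$ is trivial. For each $i\geq0$, every $R_i$-small character of $G^{(i)}$ is trivial.
\end{Pro}

\begin{proof}
The lift of a $1$-small character of $G$ extends to a homomorphism $G\to\R$, which vanishes because $G$ is finite. This proves the first assertion and the case $i=0$.

Let $i\geq1$, and set $K:=G^{(i-1)}$, $H:=G^{(i)}$ and $L:=L_i$. By Lemma \ref{lem:short}, the hypotheses of Section \ref{sec:affine} hold. Let $\chi$ be an $R_i$-small character of $H$. Theorem \ref{thm:invariant}, applied to its lift, gives $\chi(bab^{-1})=\chi(a)$ for $a\in H_L$ and $b\in K_L$. These sets generate $H$ and $K$, so $\chi$ is invariant under conjugation by $K$.

Fix $b\in K_L$. By \eqref{eq:comm} and this invariance,
\[ \chi_b(k):=\chi([b,k]) \]
is a character of $K$. If $|k|\leq R_{i-1}=R_i/4$, then
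\[ |[b,k]|\leq2L_i+R_i/2\leq R_i. \]
So $\chi_b$ is $R_{i-1}$-small, and it is trivial by induction. Thus $\chi$ vanishes on the commutators $[b,k]$ with $b\in K_L$ and $k\in K$, and on their conjugates by $K$. These elements generate $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:technical}]
By Proposition \ref{pro:small}, Lemma \ref{lem:abelian} applies to $A=G^{(i)}/G^{(i+1)}$, with $\Sigma$ the image of the elements of $G^{(i)}$ of length at most $R_i$. So every coset of $G^{(i+1)}$ in $G^{(i)}$ contains an element of length at most $d^3R_i$.

Let $\ell$ be the derived length of $G/G^{(\infty)}$. This group has at most $d$ composition factors, so $4^\ell\leq4^9d^6$ by Theorem \ref{thm:glasby}. Every coset of $G^{(\infty)}=G^{(\ell)}$ therefore contains an element of length at most
\[ \sum_{i=0}^{\ell-1}d^3R_i\leq100\,d^4(d+2)^2\,\frac{4^\ell}{3}\leq300\,d^6\,4^\ell\leq10^8d^{12}.\qedhere \]
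\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:metric} and \ref{thm:solvable}]
By Lemma \ref{lem:geometry}(1), the image of $S$ is a defining set of the solvable group $G/\Gamma$. Apply Theorem \ref{thm:technical} to this group with $d=\lceil\log_2m\rceil$, and then Lemma \ref{lem:geometry}(2). This proves Theorem \ref{thm:metric}. For Theorem \ref{thm:solvable}, take $X=\tilde M$, $G=\pi_1(M)$ and $\Gamma=\{e\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $\lambda=\lambda(G)$ and $d=\lceil\log_2m\rceil$. Define characteristic subgroups of $G$ by $N_0:=G$ and $N_{2j+1}:=(N_{2j})^{(\infty)}$, with $N_{2j+2}$ the smallest normal subgroup of $N_{2j+1}$ that has semisimple quotient. Here the trivial group counts as semisimple.

By the definition of $\lambda$, there is a normal series $G=P_0\geq\dots\geq P_{2\lambda+1}=\{e\}$ whose factors are alternately solvable and semisimple. Subgroups of solvable groups are solvable, and normal subgroups of semisimple groups are semisimple. So $N_j\leq P_j$ by induction, and $N_{2\lambda+1}=\{e\}$.

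Let $D_j:=\diam(\tilde M/N_j)$, and apply Lemma \ref{lem:geometry} to the action of $N_j$ on $\tilde M$. Theorem \ref{thm:technical} and Lemma \ref{lem:semisimple} give, respectively,
\[ D_{2j+1}\leq Cd^{12}D_{2j},\qquad D_{2j+2}\leq Cd^3\theta(G)^2D_{2j+1}. \]
Multiplying these inequalities proves the theorem.
\end{proof}

\begin{Rem}\label{rem:length}
Here is the standard bound on $\lambda(G)$, which uses the classification of finite simple groups. Let $k\leq\log_2m$ be the number of simple factors in the socle of $G$ modulo its solvable radical, and let $P\leq\mathrm{Sym}(k)$ be the group by which $G$ permutes them. Outer automorphism groups of simple groups are solvable, so $\lambda(G)\leq1+\lambda(P)$. Non-abelian simple groups have order divisible by $4$, and $2^k$ does not divide $k!$. Hence $P$ has fewer than $k/2$ non-abelian composition factors. Iterating gives $\lambda(G)\leq1+\log_2\log_2m$.
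\end{Rem}

\section{Torus covers}\label{sec:torus}

As in \cite{Z}, the subgroup in Theorem \ref{thm:torus} is provided by the following result of Gromov \cite[Section 5C]{Gr}.

\begin{Thm}[Gromov]\label{thm:gromov}
Let $(X,p)$ be a pointed proper geodesic space, and $G\leq\iso(X)$ a discrete group with $G\cong\Z^n$ and $\diam(X/G)\leq D$. Then there are $g_1,\dots,g_n\in G$ with $d(g_jp,p)\leq2D$ that generate a finite-index subgroup $\Gamma$, such that $d(gp,p)\geq D$ for all $g\in\Gamma\setminus\{e\}$.
\end{Thm}

For abelian groups, the order can be replaced by a doubling constant in the diameter bound. We write $jS$ for the $j$-fold sumset of $S$.

\begin{Lem}\label{lem:doubling}
Let $S$ be a defining set of a finite abelian group $A$. If $2S$ is covered by $N\geq2$ translates of $S$, then $A=jS$ for some $j\leq C(N\log N)^2$.
\end{Lem}

\begin{proof}
If $2S\subset Y+S$ with $|Y|\leq N$, then $jS\subset(j-1)Y+S$. Hence $|jS|\leq j^N|S|$ for all $j\geq1$. It follows that there is $1\leq r\leq CN\log N$ with $|(r+1)S|\leq1.1\,|rS|$. Let $\mu$ be the uniform probability measure on $rS$. Translating $\mu$ by an element of $S$ changes it by at most $0.2$ in $\ell^1$.

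Let $\chi$ be a non-trivial character. By Proposition \ref{pro:small} there is $s\in S$ with $\|\chi(s)\|\geq1/3$, so
\[ \sqrt3\,|\hat\mu(\chi)|\leq|1-e^{2\pi i\chi(s)}|\,|\hat\mu(\chi)|\leq0.2. \]
In particular $|\hat\mu(\chi)|\leq1/2$.

Choose $t\leq CN\log N$ with $4^{t-1}>2(tr)^N$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[ \frac1{|trS|}\leq\|\mu^{*t}\|_2^2\leq\frac1{|A|}+\frac{4^{1-t}}{|rS|}<\frac1{|A|}+\frac1{2|trS|}. \]
Thus $|trS|>|A|/2$, and so $2trS=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Take $\Gamma$ from Theorem \ref{thm:gromov}, and let $m$ be its index. Let $S$ be as in Lemma \ref{lem:geometry}. Since $g_1,\dots,g_n\in S$, the image of $S$ is a defining set of $A:=G/\Gamma$.

Products of two elements of $S$ move $p$ by less than $8D$. If $gp$ and $hp$ lie in the same open ball of radius $2D$, then $g\in hS$. So $2S$ is covered by $N$ translates of $S$, and the same holds in $A$. Lemmas \ref{lem:doubling} and \ref{lem:geometry}(2) give the first bound.

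By Proposition \ref{pro:small} and Lemma \ref{lem:abelian}, $A$ also has diameter at most $\lceil\log_2(m+1)\rceil^3$. It remains to bound $m$. The element $g_1^{z_1}\cdots g_n^{z_n}$ moves $p$ by at most $2D\sum_j|z_j|$. Hence, as $r\to\infty$, each coset of $\Gamma$ has at least $(1-o(1))\,r^n/(n!\,D^n)$ elements that move $p$ by less than $r$. Therefore $m\leq n!\,\omega D^n$, and Lemma \ref{lem:geometry}(2) gives the second bound.
\end{proof}

\begin{Rem}\label{rem:ricci}
Let $M$ be an $n$-torus with $\Ric(M)\geq-(n-1)$ and $\diam(M)\leq D$, where we may assume $D\geq2$. By \cite[Corollary 3]{Gu}, some unit ball in $\tilde M$ has volume at least $\varepsilon(n)>0$. Let $p$ be its center. By the Bishop--Gromov inequality we can take $N\leq e^{Cn(D+1)}$ in Theorem \ref{thm:torus}. The open unit ball about $p$ embeds in the resulting cover $M'=\tilde M/\Gamma$, so
\[ \vol(M')\geq\varepsilon(n),\qquad\diam(M')\leq e^{Cn(D+1)}. \]
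This is the main theorem of \cite{Z}, with an explicit diameter bound.
\end{Rem}

\end{document}
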